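\documentclass[times,10pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Saving steps: A short proof of stability for phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandeira, Cahill, Mixon and Nelson proved that Gaussian measurements of any redundancy greater than $2$ make real phase retrieval stable, with an explicit constant.
Their argument imports an estimate on the smallest eigenvalue of a Wishart matrix and then uses the trigamma function to locate the worst way of splitting the measurements in two.
We give a self-contained proof that needs neither step.
Averaging one random variable in two different orders bounds the Laplace transform of a least singular value, and the exponents in this bound add up to the same number for every split.
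We recover the original constant and failure probability in all dimensions.
The same proof allows the entries to have arbitrary means and improves the resulting lower Lipschitz bound by a factor of $\sqrt{2}$.
\end{abstract}

\begin{keyword}
phase retrieval \sep strong complement property \sep least singular value \sep Laplace transform
\end{keyword}

\maketitle

\section{Introduction}

Many detectors record the magnitude of a linear measurement and lose its sign or phase.
\textit{Phase retrieval} asks for the signal behind such data.
Balan, Casazza and Edidin~\cite{BalanCE:06} showed that $N$ measurement vectors determine every signal in $\mathbb{R}^M$ up to sign exactly when they have the \textit{complement property}: however they are split into two groups, one group spans the space.
Bandeira, Cahill, Mixon and Nelson~\cite{BandeiraCMN:14} went on to characterize injectivity over $\mathbb{C}^M$, and they showed that stability over $\mathbb{R}^M$ is governed by the \textit{$\sigma$-strong complement property}, which asks one group to have least singular value at least $\sigma$.
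Their worst-case analysis culminates in \cite[Theorem~20]{BandeiraCMN:14}: if $R:=N/M>2$ and $\varepsilon>0$, then standard Gaussian vectors have this property for
\begin{equation}
\label{eq.sigma}
\sigma
=\frac{1}{\sqrt{2}\,e^{1+\varepsilon/(R-2)}}\cdot\frac{N-2M+2}{2^{R/(R-2)}\sqrt{N}},
\end{equation}
except with probability at most $e^{-\varepsilon M}$.
No result in~\cite{BandeiraCMN:14} is labeled as the main one.
We give that name to this theorem, together with the Lipschitz bounds that turn it into a stability guarantee.

The original proof is a union bound over splits, with two difficult steps.
The first is a tail estimate taken from Chen and Dongarra~\cite{ChenD:05}, which rests on the eigenvalue density of a Wishart matrix.
The second is to control a product of two such estimates as the split varies.
This takes a separate argument for lopsided splits, a log-concavity calculation with the trigamma function, and a Stirling-type inequality, and it is written out for even $N$ only.

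The later results known to us serve other purposes and do not give \eqref{eq.sigma} throughout its range.
Balan and Wang~\cite{BalanW:15} found the exact lower Lipschitz constant of a real ensemble, and they deduced from~\cite{Wang:14} that Gaussian ensembles are stable with some constant depending only on $R>2$.
Xia, Xu and Xu~\cite{XiaXX:24} determined the limiting condition number as $R\rightarrow\infty$.
At the other extreme, Shmalo~\cite{Shmalo:26} treated $N=2M-1$, and Wen, H\"{a}ggblom and Yang~\cite{WenHY:26} treated $N-2M=o(M/\log M)$.
These last two papers obtain short tail estimates from the negative second moment identity, but for fixed $R>2$, that route loses a factor of order $\sqrt{M}$ in $\sigma$.
This leaves the following question:

\begin{problem}
Is there a short, self-contained proof that Gaussian measurements have the strong complement property with the constant \eqref{eq.sigma}?
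\end{problem}

Section~3 gives such a proof.
We probe the matrix with an independent random vector, an idea due to Sankar, Spielman and Teng~\cite{SankarST:06}.
The closest earlier argument is its extension to rectangular matrices with arbitrary means by B\"{u}rgisser and Cucker~\cite[Section~3.1]{BurgisserC:10}, who reach a tail bound by estimating the volume of a spherical cap, optimizing its radius and applying Stirling's formula.
Our contribution is to work with the Laplace transform in place of the tail, so that the probe can be integrated out exactly (Lemma~\ref{lemma.laplace}).
The transforms of the two groups then multiply, and one use of Markov's inequality handles every split (Theorem~\ref{thm.main}).
The union bound is the only part of the original argument that remains.

For completeness, Section~2 first gives condensed proofs of the principal injectivity theorems of~\cite{BandeiraCMN:14}.
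The ideas there are known, and Section~3 does not depend on them.
We do not revisit the Cram\'{e}r--Rao bounds of that paper.

\subsection{Notation}

We identify an ensemble $\Phi=\{\varphi_n\}_{n=1}^N$ in $\mathbb{R}^M$ or $\mathbb{C}^M$ with the $M\times N$ matrix having these columns, and $\Phi_S$ consists of the columns indexed by $S\subseteq\{1,\ldots,N\}$.
Put
\begin{equation*}
(\mathcal{A}(x))(n):=|\langle x,\varphi_n\rangle|^2=\varphi_n^*xx^*\varphi_n,
\qquad
(\sqrt{\mathcal{A}}(x))(n):=|\langle x,\varphi_n\rangle|.
\end{equation*}
We write $x\equiv y$ when $y$ is a unimodular multiple of $x$, that is, when $xx^*=yy^*$, and injectivity is always meant modulo this relation.
For a real $M\times K$ matrix $G$, let
\begin{equation*}
s(G):=\min_{\|u\|=1}\|G^*u\|=\lambda_{\mathrm{min}}(GG^*)^{1/2}.
\end{equation*}
In particular, $s(G)=0$ when $0\leq K<M$.

\section{Injectivity}

Throughout this section, signals and measurement vectors lie in $\mathbb{C}^M$.

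\subsection{Injectivity by polarization}

We begin with Theorems~4 and~7 of~\cite{BandeiraCMN:14}.
The proof is the polarization argument of that paper, written with symmetric outer products as in Balan~\cite{Balan:16}; see also~\cite{BotelhoCNT:15} for the complement property.
Orthogonal complements refer to the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$.

\begin{theorem}
Put $V(u):=\operatorname{span}_\mathbb{R}\{\varphi_n\varphi_n^*u\}_{n=1}^N$.
These three conditions are equivalent:
\begin{itemize}
\item[(a)] $\mathcal{A}$ is injective.
\item[(b)] $\dim V(u)\geq2M-1$ whenever $u\neq0$.
\item[(c)] $V(u)^\perp=\mathbb{R}\mathrm{i}u$ whenever $u\neq0$.
\end{itemize}
Each of them implies the complement property.
\end{theorem}

\begin{proof}
Every pair of signals has the form $u\pm v$, and the two are equivalent if $u=0$.
So take $u\neq0$.
From
\begin{equation*}
(u+v)(u+v)^*-(u-v)(u-v)^*=2(uv^*+vu^*),
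\end{equation*}
the $n$th entry of $\mathcal{A}(u+v)-\mathcal{A}(u-v)$ is $4\operatorname{Re}\langle\varphi_n\varphi_n^*u,v\rangle$.
Thus the measurements agree exactly when $v\in V(u)^\perp$.
The signals are equivalent exactly when $uv^*+vu^*=0$.
Applying this matrix to $u$ forces $v=cu$, so the condition reads $v\in\mathbb{R}\mathrm{i}u$.
Hence $\mathbb{R}\mathrm{i}u\subseteq V(u)^\perp$ always, and injectivity says that equality holds for all $u\neq0$.
This proves the equivalences.

If the complement property fails, there are nonzero $u$ and $v$ with $\langle u,\varphi_n\rangle\langle\varphi_n,v\rangle=0$ for all $n$.
Then $V(u)^\perp$ contains both $v$ and $\mathrm{i}v$, which violates (c).
\end{proof}

\subsection{Counting measurements in low dimensions}

A property is \textit{generic} if it holds off the zero set of a nonzero polynomial in the real and imaginary parts of $\Phi$.
The next statement combines Theorems~10 and~12 of~\cite{BandeiraCMN:14}.
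Its second half is now known for all $M\geq2$~\cite{ConcaEHV:15}, while its first half fails for $M=4$~\cite{Vinzant:15}.
We follow the original reasoning, which draws on~\cite{HeinosaariMW:13}, with an example that is easily checked by hand.

\begin{theorem}
Let $M\in\{2,3\}$.
Then $\mathcal{A}$ is never injective for $N<4M-4$, and it is generically injective for $N\geq4M-4$.
\end{theorem}

\begin{proof}
Let $L$ be the real space of self-adjoint $H$ with $\varphi_n^*H\varphi_n=0$ for all $n$, so that $\dim L\geq M^2-N$.
Injectivity fails exactly when $L$ contains a matrix of rank $1$ or $2$.
Indeed, inequivalent signals with equal measurements supply $xx^*-yy^*$.
Conversely, such a matrix is, up to sign, $xx^*\pm yy^*$ with $x\neq0$ and $\langle x,y\rangle=0$, and either sign gives $\mathcal{A}(x)=\mathcal{A}(y)$.
Since extra vectors preserve injectivity, we may assume $N\leq4M-4$.

For $M=2$, injectivity means $L=\{0\}$.
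This is impossible for $N<4$.
For $N=4$, it is the nonvanishing of a determinant, which is a nonzero polynomial because the matrices $\varphi\varphi^*$ span the self-adjoint matrices.

For $M=3$ and $N<8$, the determinant is an odd, continuous, real function on the connected set $L\setminus\{0\}$, so it has a zero there.
For $N=8$, the signed maximal minors of the $8\times9$ system defining $L$ are the coordinates of a self-adjoint matrix $U(\Phi)$, which spans $L$ if $\dim L=1$ and vanishes otherwise.
It therefore suffices to show that the polynomial $\det U(\Phi)$ is nonzero.
The six vectors $(1,\omega,0)$ and $(1,0,\omega)$ with $\omega\in\{1,-1,\mathrm{i}\}$ force $H_{12}=H_{13}=0$ and $H_{22}=H_{33}=-H_{11}$.
Adding $(\sqrt{2},1,1)$ and $(\sqrt{2},1,\mathrm{i})$ forces $H_{23}=0$, so $L$ is spanned by the invertible matrix $\operatorname{diag}(1,-1,-1)$.
\end{proof}

\section{Stability}

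From here on, all vectors and matrices are real.

\subsection{Stability and the strong complement property}

Let $\operatorname{d}(x,y):=\min\{\|x-y\|,\|x+y\|\}$, and let $\alpha$ and $\beta$ be the best constants in
\begin{equation*}
\alpha\operatorname{d}(x,y)
\leq\|\sqrt{\mathcal{A}}(x)-\sqrt{\mathcal{A}}(y)\|
\leq\beta\operatorname{d}(x,y)
\qquad
\forall x,y\in\mathbb{R}^M.
\end{equation*}
The ratio $\beta/\alpha$ is the condition number of the measurement process.
It is controlled by the following notion from~\cite{BandeiraCMN:14}:

\begin{definition}
The ensemble $\Phi$ has the $\sigma$-strong complement property ($\sigma$-SCP) if $\max\{s(\Phi_S),s(\Phi_{S^\mathrm{c}})\}\geq\sigma$ for all $S\subseteq\{1,\ldots,N\}$.
\end{definition}

The next result contains Lemma~16 and Theorem~18 of~\cite{BandeiraCMN:14}.
The formula for $\alpha$ and its proof are due to Balan and Wang~\cite{BalanW:15}.

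\begin{theorem}
\label{thm.lipschitz}
We have $\beta=\|\Phi^*\|_2$ and $\alpha^2=\min_S\big(s(\Phi_S)^2+s(\Phi_{S^\mathrm{c}})^2\big)$.
Consequently, the largest $\sigma$ for which $\Phi$ is $\sigma$-SCP satisfies $\sigma\leq\alpha\leq\sqrt{2}\sigma$.
\end{theorem}

\begin{proof}
Put $u:=x+y$ and $v:=x-y$.
Since $\big||a|-|b|\big|=\min\{|a+b|,|a-b|\}$ for real $a$ and $b$,
\begin{equation*}
\|\sqrt{\mathcal{A}}(x)-\sqrt{\mathcal{A}}(y)\|^2
=\min_S\big(\|\Phi_S^*u\|^2+\|\Phi_{S^\mathrm{c}}^*v\|^2\big).
\end{equation*}
By homogeneity, $\alpha^2$ is the infimum of this quantity subject to $\min\{\|u\|,\|v\|\}=1$, and minimizing over $u$ and $v$ first gives the formula.
Taking $S$ or $S^\mathrm{c}$ empty gives $\beta\leq\|\Phi^*\|_2$, and $y=0$ gives the reverse inequality.
\end{proof}

\subsection{The Laplace transform of the least singular value}

We will use two classical Gaussian calculations.
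The first is the Cauchy--Schl\"{o}milch integral: for a standard normal variable $\gamma$,
\begin{equation}
\label{eq.integral}
\mathbb{E}\,e^{-a^2/(2\gamma^2)}=e^{-a}
\qquad
\forall a\geq0.
\end{equation}
Indeed, the left-hand side is $h(a)=\sqrt{2/\pi}\int_0^\infty e^{-(x^2+a^2/x^2)/2}\,dx$, which is continuous with $h(0)=1$.
For $a>0$, differentiating under the integral and substituting $x\mapsto a/x$ gives $h'(a)=-h(a)$.

The second concerns a standard Gaussian vector $g\in\mathbb{R}^M$.
Put $I_j:=\int_0^\infty x^{j-1}e^{-x^2/2}\,dx$.
By polar coordinates, $I_{j+1}/I_j$ is the mean length of a standard Gaussian vector in $\mathbb{R}^j$, so it is at most $\sqrt{j}$.
Telescoping and the inequality of arithmetic and geometric means then give, for every integer $k\geq1$,
\begin{equation}
\label{eq.moment}
\mathbb{E}\|g\|^k
=\frac{I_{M+k}}{I_M}
\leq\prod_{j=M}^{M+k-1}\sqrt{j}
\leq\Big(M+\frac{k-1}{2}\Big)^{k/2}.
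\end{equation}
The following lemma is all that we need to know about random matrices:

\begin{lemma}
\label{lemma.laplace}
Let $G$ be an $M\times K$ matrix of independent normal entries with variance $1$ and arbitrary means.
For every $\tau>0$ and every integer $k$ with $0\leq k\leq\max\{K-M+1,0\}$,
\begin{equation*}
\mathbb{E}\,e^{-\tau s(G)}
\leq\tau^{-k}\Big(M+\frac{k-1}{2}\Big)^{k/2}.
\end{equation*}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so assume $1\leq k\leq K-M+1$.
Draw a standard Gaussian vector $g\in\mathbb{R}^M$ independently of $G$, and put
\begin{equation*}
D:=\min\big\{\|G^*y\|:\langle y,g\rangle=1\big\}.
\end{equation*}
We average $e^{-\tau^2D^2/2}$ in both orders.

First fix $G$, along with a unit vector $u$ such that $\|G^*u\|=s(G)$.
Then $\gamma:=\langle u,g\rangle$ is standard normal, and the choice $y=u/\gamma$ shows that $D\leq s(G)/|\gamma|$.
By \eqref{eq.integral},
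\begin{equation}
\label{eq.first order}
\mathbb{E}_g\,e^{-\tau^2D^2/2}\geq e^{-\tau s(G)}.
\end{equation}

Next fix $g\neq0$.
The admissible $y$ form the hyperplane $g/\|g\|^2+g^\perp$, and so
\begin{equation*}
D=\frac{\operatorname{dist}(z,W)}{\|g\|},
\qquad\mbox{where}\quad
z:=\frac{G^*g}{\|g\|},
\quad
W:=G^*(g^\perp)\subseteq\mathbb{R}^K.
\end{equation*}
The vector $z$ is Gaussian with identity covariance.
It is independent of the restriction of $G^*$ to $g^\perp$, since the two are jointly Gaussian and uncorrelated.
Condition on this restriction.
As $\dim W\leq M-1\leq K-k$, we may choose $k$ orthonormal vectors in $W^\perp$; let $w\in\mathbb{R}^k$ list their inner products with $z$.
Then $\|w\|\leq\operatorname{dist}(z,W)$, and $w$ is Gaussian with identity covariance, so its density is at most $(2\pi)^{-k/2}$.
Therefore
\begin{equation}
\label{eq.second order}
\mathbb{E}_G\,e^{-\tau^2D^2/2}
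\leq(2\pi)^{-k/2}\int_{\mathbb{R}^k}e^{-\tau^2\|w\|^2/(2\|g\|^2)}\,dw
=\frac{\|g\|^k}{\tau^k}.
\end{equation}
By Fubini's theorem, \eqref{eq.first order} and \eqref{eq.second order} give $\mathbb{E}\,e^{-\tau s(G)}\leq\tau^{-k}\,\mathbb{E}\|g\|^k$, and \eqref{eq.moment} finishes the proof.
\end{proof}

\subsection{Stability of Gaussian measurements}

We can now prove the main theorem.
Laplace transforms are suited to sums, so we bound the average of the two singular values in a split, which is stronger than bounding their maximum.

\begin{theorem}
\label{thm.main}
Let $\Phi$ be an $M\times N$ matrix of independent normal entries with variance $1$ and arbitrary means, and suppose $p:=N-2M+2\geq1$.
Then
\begin{equation}
\label{eq.tail}
\operatorname{Pr}\bigg(\min_S\frac{s(\Phi_S)+s(\Phi_{S^\mathrm{c}})}{2}\leq t\bigg)
\leq2^N\bigg(\frac{et\sqrt{2N}}{p}\bigg)^p
\qquad
\forall t>0.
\end{equation}
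In particular, let $R=N/M>2$ and $\varepsilon>0$, and define $\sigma$ by \eqref{eq.sigma}.
With probability at least $1-e^{-\varepsilon M}$, the ensemble $\Phi$ is $\sigma$-SCP and $\alpha\geq\sqrt{2}\sigma$.
\end{theorem}

\begin{proof}
Fix $S$.
The integers $|S|-M+1$ and $|S^\mathrm{c}|-M+1$ add up to $p$, so we can write $p=k+k'$ with integers
\begin{equation*}
0\leq k\leq\max\{|S|-M+1,0\},
\qquad
0\leq k'\leq\max\{|S^\mathrm{c}|-M+1,0\}.
\end{equation*}
Both are at most $p$, and $M+\frac{p-1}{2}=\frac{N+1}{2}$.
Since $\Phi_S$ and $\Phi_{S^\mathrm{c}}$ are independent, Markov's inequality and Lemma~\ref{lemma.laplace} with $\tau:=p/(2t)$ give
\begin{equation*}
\operatorname{Pr}\big(s(\Phi_S)+s(\Phi_{S^\mathrm{c}})\leq2t\big)
\leq e^{2\tau t}\,\mathbb{E}\,e^{-\tau s(\Phi_S)}\,\mathbb{E}\,e^{-\tau s(\Phi_{S^\mathrm{c}})}
\leq\frac{e^p}{\tau^p}\Big(\frac{N+1}{2}\Big)^{p/2}
=\Big(1+\frac{1}{N}\Big)^{p/2}\bigg(\frac{et\sqrt{2N}}{p}\bigg)^p.
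\end{equation*}
As $p\leq N$, we have $(1+1/N)^{p/2}\leq\sqrt{e}<2$.
Summing over the $2^{N-1}$ unordered pairs $\{S,S^\mathrm{c}\}$ proves \eqref{eq.tail}.

Now take $t=\sigma$.
By \eqref{eq.sigma}, $e\sigma\sqrt{2N}/p=(2^Re^\varepsilon)^{-1/(R-2)}<1$.
Since $p\geq(R-2)M$, the right-hand side of \eqref{eq.tail} is at most
\begin{equation*}
2^{RM}(2^Re^\varepsilon)^{-M}=e^{-\varepsilon M}.
\end{equation*}
Outside the event in \eqref{eq.tail}, every $S$ satisfies $s(\Phi_S)+s(\Phi_{S^\mathrm{c}})>2\sigma$.
The larger term then exceeds $\sigma$, so $\Phi$ is $\sigma$-SCP.
Moreover, the squares of the two terms add up to more than $2\sigma^2$, so Theorem~\ref{thm.lipschitz} gives $\alpha\geq\sqrt{2}\sigma$.
\end{proof}

Taking all means to be zero recovers Theorem~20 of~\cite{BandeiraCMN:14}, for every $M\geq1$ and for $N$ of either parity.
With the same probability, the condition number satisfies $\beta/\alpha\leq\|\Phi^*\|_2/(\sqrt{2}\sigma)$, compared with the bound $\|\Phi^*\|_2/\sigma$ obtained there.

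\end{document}
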